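\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TeV}{\ \mathrm{TeV}}

\begin{document}

\title{\bf Flavour-Changing Neutral Currents in the Dualized Standard Model for an Arbitrary Gauge Boson Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing bounds on FCNC effects in the Dualized Standard Model assume that one dual gauge boson dominates. We remove this assumption. For every spectrum compatible with the symmetry of the vacuum, a fixed combination of the amplitudes for $K_L\to e\mu$, $K^0$ mixing and $B_d$ mixing is a sum of non-negative terms. It bounds all eight dual colour generators and puts the three which act on the light generations above 258 TeV, within 3\% of the best limit these data allow. It also bounds the $K\to\pi e\mu$ rates at 50 to 2000 times below the experimental limits. We then drop the symmetry and the fitted fermion orientations as well, and obtain weaker bounds for any horizontal interaction which acts universally on the left-handed quarks and leptons.
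\end{abstract}

\section{Introduction}

In the Dualized Standard Model (DSM) \cite{dsm}, the fermion generations are the three states of a broken dual colour symmetry. Its gauge bosons, the dual gluons, mediate flavour-changing neutral currents (FCNC). These were worked out by Bordes, Chan, Faridani, Pfaudler and Tsou \cite{fcnc}, who took the orientations of the fermions in dual colour space from an earlier fit \cite{ckm} and the gauge boson masses from the tree-level Lagrangian. One boson was then far lighter than the rest, and all amplitudes depended on a single scale $\zeta z$. The $K_L-K_S$ mass difference gave $\zeta z\geq400$ TeV, from which bounds on the other effects followed. The method was later applied to $\mu-e$ conversion \cite{conv}.

These results depend on the spectrum, which the authors of \cite{fcnc} singled out as their main weakness. The dual couplings are large, so loops may rearrange the masses. With equal masses the contribution to $K^0$ mixing vanishes, and they estimated that the bound would then fall to 20 TeV, with rare decay rates some $10^4$ times higher. What holds for a general spectrum was left open.

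Other work on horizontal symmetries, beginning with that of Cahn and Harari \cite{cahn}, has to our knowledge also proceeded one family of spectra at a time. Sumino \cite{sumino} and Koide \cite{koide} studied $U(3)$ bosons with masses tied to those of the charged leptons, and Belfatto and Berezhiani \cite{bb} a hierarchically broken $SU(3)$. For a degenerate $SU(2)$ triplet the importance of $K_L\to e\mu$ is well known \cite{darme}, and Greljo and Thomsen \cite{gt} combined it with $\mu-e$ conversion to obtain 300 TeV along a one-parameter family of lepton orientations. Blum, Grossman, Nir and Perez \cite{bgnp} derived an orientation-independent bound from $K^0$ and $D^0$ mixing, but for the square of a single current. With several bosons there can be cancellations which these analyses do not cover.

The purpose of this paper is to treat all spectra at once. The main result is the sum rule (\ref{sumrule}), whose terms cannot cancel. It gives the nearly optimal bounds (\ref{mainbound}) on the scale, and correlated bounds on other decays, with all three generations kept and no assumption about which boson is lightest. We also find the exact range of the ratio of $K_L\to e\mu$ to $\mu-e$ conversion over all ordered tree-level spectra. Finally, we bound the $s$--$d$ currents for arbitrary complex orientations and arbitrary gauge boson mixing.

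Section 2 describes the effective Lagrangian for a general spectrum. The sum rules are derived in section 3 and confronted with experiment in section 4. Section 5 discusses what remains assumed.

\section{The Dualized Standard Model}

We use the Lagrangian of \cite{fcnc}, regarded as an ordinary gauge theory with group $\widetilde{SU}(3)\times\widetilde U(1)$. There are eight triplets $\psi_I$ of left-handed fermions, namely the $U$- and $D$-type quarks in three colours, the charged leptons and the neutrinos. The right-handed fermions are neutral. Three Higgs triplets $\phi^{(a)}$, with the same dual hypercharge as the $\psi_I$, have v.e.v.'s $\zeta x,\zeta y,\zeta z$ along the three dual colour axes. Their potential depends only on $|\phi^{(a)}|^2$ and $|\bar\phi^{(a)}\cdot\phi^{(b)}|^2$.

Each physical fermion is a unit vector in dual colour space, which we denote by the name of the particle. The vectors used in \cite{fcnc} are real, and those we need are:
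\begin{equation}
\begin{array}{ll}
b=(0.9983,\,0.0566,\,0.0149), & \tau=(0.9961,\,0.0829,\,0.0294),\\
s=(-0.0545,\,0.8044,\,0.5916), & \mu=(-0.0829,\,0.7740,\,0.6277),\\
d=(0.0215,\,-0.5914,\,0.8061), & e=(0.0293,\,-0.6277,\,0.7779),\\
c=(-0.0127,\,0.9163,\,0.4002), & u=(0.0045,\,-0.4002,\,0.9164).
\end{array}
\label{vectors}
\end{equation}
Vectors of the same fermion type are orthonormal, up to the rounding shown. We hold them fixed until section 4.5.

Let $T_m$ be nine hermitian $3\times3$ matrices with $\tr\,T_mT_n=\delta_{mn}$. The low energy interaction has the form:
\begin{equation}
L_{eff}=-\frac12\sum_{m,n}K(T_m,T_n)\,J_m^\rho J_{n\rho},\qquad
J_m^\rho=\sum_I\bar\psi_I\gamma^\rho T_m\psi_I ,
\label{leff}
\end{equation}
where $K$ is a real symmetric bilinear form, extended linearly to complex matrices. If bosons of masses $M_n$ are exchanged, with coupling matrices $g_nT^{(n)}$ normalized to $\tr\,(T^{(n)})^2=1$, then:
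\begin{equation}
K(T,T')=\sum_n\frac{g_n^2}{M_n^2}\,\tr(T^{(n)}T)\,\tr(T^{(n)}T').
\label{exchange}
\end{equation}
Thus $K$ is positive semi-definite whatever the masses, mixings and couplings may be. We call this property \emph{positivity}.

To a hermitian generator $T$ with $\tr\,T^2=1$ we assign the scale $\Lambda(T)=|K(T,T)|^{-1/2}$. By (\ref{exchange}), every boson satisfies:
\begin{equation}
M_n/g_n\;\geq\;\Lambda(T)\,|\tr(T^{(n)}T)|.
\label{eachboson}
\end{equation}
In \cite{fcnc} only the boson with $T^{(1)}=\mathrm{diag}(0,0,1)$ and $M_1/g_1=\zeta z$ was kept.

Two properties of $L_{eff}$ hold to all orders in the dual gauge and Higgs self-couplings. Here we neglect the ordinary gauge couplings and the Yukawa couplings, and suppose that any fields added to cancel anomalies respect the symmetries used.

The first is the form (\ref{leff}) itself, which we call \emph{universality}. The theory is invariant under $SU(8)$ rotations of the index $I$. An invariant operator made of four left-handed fields is a product of two vector currents, with the indices $I$ contracted in one of two ways. The Fierz identity
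\[
(\bar\psi_1\gamma^\rho\psi_2)(\bar\psi_3\gamma_\rho\psi_4)=(\bar\psi_1\gamma^\rho\psi_4)(\bar\psi_3\gamma_\rho\psi_2)
\]
turns one contraction into the other. Hence even box diagrams give (\ref{leff}), although not necessarily with a positive $K$.

The second is a \emph{phase symmetry}. A diagonal gauge transformation multiplies each v.e.v.\ by a phase. This can be undone by a global phase rotation of the corresponding $\phi^{(a)}$, under which the potential is invariant. The three dual colours of the fermions are therefore separately conserved, so that:
\begin{equation}
K(T,T')=\sum_{a,b}A_{ab}T_{aa}T'_{bb}+\sum_{a\neq b}B_{ab}T_{ab}T'_{ba},
\label{AB}
\end{equation}
with $A$ and $B$ real and symmetric. Positivity says that the matrix $A$ is positive semi-definite and that $B_{12},B_{13},B_{23}\geq0$. Until section 4.5, ``any spectrum'' means any values of these nine constants obeying positivity.

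At tree level the constants are easily found for all v.e.v.'s. Put $(h_1,h_2,h_3)=\zeta^2(x^2,y^2,z^2)$, and collect the nine gauge fields, with their couplings, into the hermitian matrix ${\cal C}$ which acts on the triplets. The masses given in \cite{fcnc} correspond to the term $\frac14\sum_{a,b}(h_a+h_b)|{\cal C}_{ab}|^2$. This is diagonal in the entries of ${\cal C}$, and its inverse gives:
\begin{equation}
A_{ab}=\frac{\delta_{ab}}{h_a},\qquad B_{ab}=\frac{2}{h_a+h_b}.
\label{tree}
\end{equation}
The same pattern occurs in the family gauge models of \cite{sumino,koide}.

\section{Dual Gluon Exchange and Sum Rules}

Let $i,j,k,l$ be physical fermions. The operator $(\bar i_L\gamma^\rho j_L)(\bar k_L\gamma_\rho l_L)$ appears in (\ref{leff}) with coefficient $-C(ij;kl)$, halved if the two currents are identical, where $C(ij;kl)=K(ji^\dagger,lk^\dagger)$. For real vectors, (\ref{AB}) gives:
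\begin{equation}
C(ij;kl)=A(i\circ j,\,k\circ l)+\sum_{a\neq b}B_{ab}\,i_al_a\,j_bk_b .
\label{amplitude}
\end{equation}
Here $(i\circ j)_a=i_aj_a$ and $A(v,v')=\sum A_{ab}v_av'_b$. We shall need the mixing amplitudes
\[
C_K=C(sd;sd),\quad C_D=C(cu;cu),\quad C_d=C(bd;bd),\quad C_s=C(bs;bs),
\]
and the two combinations which govern lepton flavour violation in $K$ decays:
\begin{equation}
X=\tfrac12\left[C(sd;e\mu)+C(ds;e\mu)\right],\qquad
W=\tfrac12\left[C(sd;e\mu)-C(ds;e\mu)\right].
\end{equation}

If $i$ and $j$ are orthogonal, the components of $i\circ j$ add up to zero. The following five vectors therefore lie in one plane:
\begin{equation}
\begin{array}{rcl}
w\;=\;s\circ d&=&(-0.001172,\,-0.475722,\,0.476889),\\
w'\;=\;b\circ d&=&(0.021463,\,-0.033473,\,0.012011),\\
\ell\;=\;\mu\circ e&=&(-0.002429,\,-0.485840,\,0.488288),\\
b\circ s&=&(-0.054407,\,0.045529,\,0.008815),\\
c\circ u&=&(-0.000057,\,-0.366703,\,0.366743).
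\end{array}
\label{plane}
\end{equation}
We use the first and third components as coordinates on this plane, and write $[v,v']=v_3v'_1-v_1v'_3$.

Consider first the mass differences. By (\ref{amplitude}), $C(ij;ij)=Q(i\circ j)$, where $Q(v)=A(v,v)+\sum_{a\neq b}B_{ab}v_av_b$ is the same quadratic form for all four mesons. For three pairwise independent vectors $r,r',r''$ in the plane:
\[
Q(v)=Q(r)\,\frac{[v,r'][v,r'']}{[r,r'][r,r'']}+\mbox{cyclic permutations},
\]
since both sides are quadratic forms which agree in three directions. Taking $v=c\circ u$ and $(r,r',r'')=(w,w',b\circ s)$, we obtain:
\begin{equation}
C_D=0.591\,C_K+0.93\,C_d-0.145\,C_s .
\label{mixrule}
\end{equation}
This does not use positivity and so holds to all orders. The first term is the relation between $D^0$ and $K^0$ mixing found in \cite{fcnc}. Any departure from it must show up in $B$ mixing.

The mass differences cannot by themselves bound the spectrum, because $A$ and $B$ may cancel in $Q$. To separate them we need $X$, for which (\ref{amplitude}) gives:
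\begin{equation}
X=A(w,\ell)+\sum_{a<b}\xi_{ab}B_{ab},\qquad
\xi_{ab}=\tfrac12(s_ad_b+s_bd_a)(\mu_ae_b+\mu_be_a).
\end{equation}
Expand $\ell=pw+qw'$. Choose any $\alpha<p$, and put:
\[
\beta=\frac{q^2}{4(p-\alpha)},\qquad r=w+\frac{q}{2(p-\alpha)}\,w'.
\]
The terms containing $A$ in $X-\alpha C_K+\beta C_d$ are $(p-\alpha)A(w,w)+qA(w,w')+\beta A(w',w')$, which is a perfect square. We thus arrive at the identity:
\begin{equation}
F\equiv X-\alpha\,C_K+\beta\,C_d=(p-\alpha)\,A(r,r)+\sum_{a<b}f_{ab}B_{ab},
\label{sumrule}
\end{equation}
where
\begin{equation}
f_{ab}=\xi_{ab}-2\alpha\,w_aw_b+2\beta\,w'_aw'_b .
\label{fab}
\end{equation}
It holds for any real orientations with $w,w'$ independent. \emph{If the three numbers $f_{ab}$ are positive, every term on the right of (\ref{sumrule}) is non-negative for any spectrum, and each is bounded by the measurable quantity $F$.}

There is a simple reason to expect this. If the charged leptons were aligned with the $D$-type quarks, we would have $p=1$ and $q=0$, and $f_{ab}$ would tend to $\frac12(s_ad_b-s_bd_a)^2$ as $\alpha\to1$. The DSM vectors are close to being so aligned. From (\ref{plane}) one finds $p=1.0253$ and $q=-0.0572$. We take $\alpha=1$, so that $\beta=0.0323$, and (\ref{fab}) gives:
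\begin{equation}
f_{23}=0.4848,\qquad f_{13}=0.001854,\qquad f_{12}=0.000689 .
\label{fvalues}
\end{equation}
All three are positive, by margins well beyond the rounding in (\ref{vectors}). These values, and the coefficients used below, can be checked from Table 1.

\begin{table}[t]
\centering\small
\begin{tabular}{||l|r|r|r|r|r|r||}
\hline\hline
 & $A_{11}$ & $A_{22}$ & $A_{33}$ & $B_{12}$ & $B_{13}$ & $B_{23}$\\
\hline
$X$ & $0.000003$ & $0.23112$ & $0.23286$ & $0.001850$ & $0.000719$ & $0.03106$\\
$W$ & $0$ & $0$ & $0$ & $0.000219$ & $0.002346$ & $0.49720$\\
$C_K$ & $0.000001$ & $0.22631$ & $0.22742$ & $0.001115$ & $-0.001118$ & $-0.45373$\\
$C_d$ & $0.000461$ & $0.00112$ & $0.00014$ & $-0.001437$ & $0.000516$ & $-0.00080$\\
$C_D$ & $0.000000$ & $0.13447$ & $0.13450$ & $0.000042$ & $-0.000042$ & $-0.26897$\\
$Y$ & $-0.000001$ & $-0.12693$ & $0.36059$ & $-0.000569$ & $-0.000515$ & $-0.08852$\\
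$Z$ & $-0.000002$ & $-0.19142$ & $0.29548$ & $-0.001374$ & $-0.001051$ & $-0.10161$\\
\hline\hline
\end{tabular}
\caption{Coefficients of $A_{aa}$ and of $B_{ab}=B_{ba}$ in the amplitudes, from (\ref{vectors}) and (\ref{amplitude}). The off-diagonal entries of $A$ are kept in (\ref{sumrule}) but are not tabulated. $Y$ and $Z$ are defined in section 4.4.}
\end{table}

\section{Phenomenological Implications}

All amplitudes below are in units of TeV$^{-2}$. Lifetimes, branching ratios and limits quoted without a reference are from \cite{pdg}.

\subsection{$K_L\to e\mu$ and the Mass Differences}

As in \cite{fcnc}, we eliminate hadronic matrix elements by comparison with charged current decays, whose coupling is $G=2\sqrt2G_F|V_{us}|=7.40$. The $K^0$ and $\bar K^0$ components of $K_L$ add to give the amplitude $\sqrt2X$ for each of the two charge states. With $\tau_L/\tau_+=4.13$ for the ratio of the $K_L$ and $K^+$ lifetimes:
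\begin{equation}
Br(K_L\to e^\pm\mu^\mp)=4\,\frac{\tau_L}{\tau_+}\,\frac{|X|^2}{G^2}\,Br(K^+\to\mu^+\nu)=0.192\,|X|^2 .
\label{KL}
\end{equation}
This agrees with eq.\ (27) of \cite{gt}, and is four times the expression used in \cite{fcnc}. The experimental limit is $4.7\times10^{-12}$ \cite{bnl}.

For the mass differences we use Table I of \cite{inp}. It limits the real parts of the coefficients of the left-handed $K^0$, $D^0$ and $B_d$ operators at 1 TeV to $9.0\times10^{-7}$, $5.6\times10^{-7}$ and $3.3\times10^{-6}$, and the imaginary parts more tightly. Our amplitudes are twice these coefficients, and we allow a little over 10\% for QCD running above 1 TeV. Our inputs are thus:
\begin{equation}
\begin{array}{ll}
|X|\leq5.0\times10^{-6},\quad & |C_K|\leq2.0\times10^{-6},\\
|C_d|\leq7.5\times10^{-6}, & |C_D|\leq1.3\times10^{-6}.
\end{array}
\label{inputs}
\end{equation}
The first three imply $F\leq7.25\times10^{-6}$.

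Since $F\geq0$, we also have $X\geq C_K-0.0323\,C_d$. The single boson of \cite{fcnc} gives $X=1.024\,C_K$. For a given positive $C_K$ and negligible $C_d$, it therefore yields very nearly the \emph{smallest} rate for $K_L\to e\mu$ of any spectrum.

\subsection{Bounds on the Scale}

From (\ref{sumrule}) and (\ref{fvalues}) we have at once:
\begin{equation}
B_{23}\leq1.50\times10^{-5},\qquad B_{13}\leq3.92\times10^{-3},\qquad B_{12}\leq1.06\times10^{-2}.
\label{Bbounds}
\end{equation}
By (\ref{AB}), $B_{ab}$ equals $\Lambda^{-2}$ for the two generators which connect the dual colours $a$ and $b$.

For the diagonal generators we use the following consequence of (\ref{sumrule}): if $k_{ab}\leq kf_{ab}$ for all three pairs, with $k\geq0$, then $\sum_{a<b}k_{ab}B_{ab}\leq kF$. Applied to the rows $C_K$ and $C_d$ of Table 1, this gives:
\begin{align}
A(w,w)&\leq C_K+0.936\,F\nonumber\\
&=0.936\,X+0.064\,C_K+0.0302\,C_d\leq5.04\times10^{-6},\label{Aww}\\
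A(w',w')&\leq C_d+2.09\,F\leq2.27\times10^{-5}.
\end{align}
As $|w|^2=0.4537$, the unit vector $\hat w=w/|w|$ has $A(\hat w,\hat w)\leq1.11\times10^{-5}$, corresponding to 300 TeV. Let $n$ be the unit vector in the plane orthogonal to $\hat w$, so that $w'=0.0321\,\hat w+0.02636\,n$. The triangle inequality for $A(v,v)^{1/2}$ then gives $A(n,n)\leq0.0343$. The largest eigenvalue of $A$ restricted to the plane is at most its trace, which is less than $0.035$.

Call a generator \emph{light-generation} if it is a combination of the two generators connecting dual colours 2 and 3 and of $\mathrm{diag}(\hat w)$. To within $0.2\%$, the last is $\mathrm{diag}(0,-1,1)/\sqrt2$. In (\ref{AB}) there are no cross terms between different off-diagonal pairs, or between these and the diagonal. We conclude that, \emph{for any spectrum}:
\begin{equation}
\begin{array}{ll}
\Lambda(T)\geq258\TeV & \mbox{for every light-generation generator},\\
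\Lambda(T)\geq5\TeV & \mbox{for every traceless generator}.
\end{array}
\label{mainbound}
\end{equation}
The only direction left unbounded is the unit matrix, which changes no flavour. Limits on the individual bosons follow from (\ref{eachboson}). In particular, for tree-level masses with $x,y,z$ in any order, (\ref{Aww}) requires both $\zeta y$ and $\zeta z$ to exceed 210 TeV.

The first bound in (\ref{mainbound}) is nearly optimal. Take $A=a\,\hat w\hat w^T$ and $B_{12}=B_{13}=0$. Then:
\[
X=0.4640\,a+0.0311\,B_{23},\qquad C_K=0.4537\,(a-B_{23}),
\]
while $C_d$ is negligible. The values $a=9.8\times10^{-6}$ and $B_{23}=14.2\times10^{-6}$ satisfy (\ref{inputs}), including the limit on $C_D$, and give $\Lambda=265$ TeV. These inputs therefore cannot raise 258 TeV by more than 3\%.

The possibility contemplated in \cite{fcnc}, that a change of spectrum lowers the light-generation scale to 20 TeV, is thus excluded by more than an order of magnitude.

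\subsection{Other Rare $K$ Decays}

In the isospin limit, with $Br(K^+\to\pi^0\mu^+\nu)=0.0335$:
\begin{equation}
\begin{array}{l}
Br(K^+\to\pi^+\mu^\pm e^\mp)=2\times0.0335\,|X\pm W|^2/G^2=1.22\times10^{-3}\,|X\pm W|^2,\\[2pt]
Br(K_L\to\pi^0e^\pm\mu^\mp)=4\times4.13\times0.0335\,|W|^2/G^2=1.01\times10^{-2}\,|W|^2 .
\end{array}
\label{Kpi}
\end{equation}
The signs in the first line are correlated, and the second line is summed over charges.

The amplitude $W$ does not contain $A$, and its coefficients in Table 1 are positive. Comparison with (\ref{fvalues}) gives $0\leq W\leq1.266\,F$. Hence $X-W\leq X$, and also:
\[
X-W\geq-0.266\,X+1.266\,C_K-0.041\,C_d\geq-4.2\times10^{-6}.
\]
It follows that, for any spectrum:
\begin{equation}
W\leq9.2\times10^{-6},\qquad|X+W|\leq1.42\times10^{-5},\qquad|X-W|\leq5.0\times10^{-6}.
\end{equation}
The resulting branching ratios are in the first numerical column of Table 2. They lie between 50 and 2000 times below the experimental limits.

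\begin{table}[t]
\centering\small
\begin{tabular}{||l|c|c|c|c||}
\hline\hline
 & Any spectrum & $x\geq y\geq z$ & $x\gg y\gg z$ & Experiment\\
\hline
$K_L\to e^\pm\mu^\mp$ & input & $2.0\times10^{-12}$ & $6.9\times10^{-14}$ & $4.7\times10^{-12}$\\
$K^+\to\pi^+\mu^+e^-$ & $2.5\times10^{-13}$ & $5.1\times10^{-14}$ & $4.4\times10^{-16}$ & $1.3\times10^{-11}$\\
$K^+\to\pi^+\mu^-e^+$ & $3.1\times10^{-14}$ & $4.4\times10^{-16}$ & $4.4\times10^{-16}$ & $6.6\times10^{-11}$\\
$K_L\to\pi^0e^\pm\mu^\mp$ & $8.6\times10^{-13}$ & $1.1\times10^{-13}$ & $0$ & $7.6\times10^{-11}$\\
$\mu\to3e$ & --- & $1.1\times10^{-15}$ & $1.1\times10^{-15}$ & $1.0\times10^{-12}$\\
\hline\hline
\end{tabular}
\caption{Upper bounds on branching ratios. The first numerical column uses (\ref{inputs}). The next two use the tree-level masses (\ref{tree}) and the limit on $\mu-e$ conversion in gold.}
\end{table}

\subsection{$\mu-e$ Conversion and $\mu\to3e$}

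More can be said if the masses have the form (\ref{tree}) with $x\geq y\geq z$. This family contains both cases considered in \cite{fcnc} and everything between them.

The overlap integrals for gold are $V^{(p)}=0.0974$ and $V^{(n)}=0.146$ in units of $m_\mu^{5/2}$, and the capture rate is $13.07\times10^6\ \mathrm{s}^{-1}$ \cite{kitano}. The conversion rate divided by the capture rate is then:
\begin{equation}
R=0.816\,Y^2,\qquad Y=0.4667\,C(e\mu;uu)+0.5333\,C(e\mu;dd).
\end{equation}
The limit $R<7\times10^{-13}$ \cite{sindrum} gives $|Y|<9.26\times10^{-7}$. With $Z=C(e\mu;ee)$, one has also $Br(\mu\to3e)=Z^2/4G_F^2=1.84\times10^{-3}Z^2$ \cite{kuno}.

Put $t=h_3/h_2\leq1$, so that $(A_{33},B_{23},A_{22})=(1,\,2t/(1+t),\,t)/h_3$. Since
\[
t\leq\frac{2t}{1+t}\leq\min\left(2t,\frac{1+t}{2}\right),
\]
this triple is $1/h_3$ times a convex combination of the corners $(1,0,0)$, $(1,\frac23,\frac13)$ and $(1,1,1)$. Moreover $h_1\geq h_2$ implies that $A_{11}/A_{22}$, $B_{12}/A_{22}$ and $B_{13}/B_{23}$ lie between 0 and 1. At fixed values of these three ratios every amplitude is linear in the triple, so it suffices to examine the corners. Table 1 gives the ranges:
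\[
\begin{array}{c|ccc}
 & (1,0,0) & (1,\frac23,\frac13) & (1,1,1)\\ \hline
Y & 0.3606 & 0.2587\mbox{ to }0.2593 & 0.1440\mbox{ to }0.1451\\
X & 0.2329 & 0.3306\mbox{ to }0.3317 & 0.4950\mbox{ to }0.4976\\
W & 0 & 0.3315\mbox{ to }0.3331 & 0.4972\mbox{ to }0.4998\\
|Z| & 0.2955 & <0.164 & <0.003\\
|C_D| & 0.1345 & <0.001 & <0.001
\end{array}
\]
$Y$ is positive at every corner, so the ratio of any amplitude to $Y$ lies between its extreme values at the corners. Hence:
\begin{equation}
Y\geq\frac{0.144}{(\zeta z)^2},\qquad 0.645\leq\frac XY\leq3.46,
\label{ordered}
\end{equation}
while $W$, $|X-W|$, $|Z|$ and $|C_D|$ are at most $3.47\,Y$, $0.646\,Y$, $0.82\,Y$ and $0.374\,Y$ respectively. Up to rounding these bounds are sharp, each being reached either at $x=y=z$ or in the limit $x\gg y\gg z$.

For all ordered v.e.v.'s we therefore have:
\begin{equation}
\zeta z\geq390\TeV,\qquad 0.098\leq\frac{Br(K_L\to e^\pm\mu^\mp)}{R}\leq2.81,
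\end{equation}
together with $|C_D|\leq3.5\times10^{-7}$ and the remaining entries of Table 2. The scale of about 400 TeV thus survives without any hierarchy among the v.e.v.'s.

With the hierarchy the bound is 620 TeV. This last figure merely updates \cite{conv}. It exceeds the rough upper bound of 500 TeV inferred in \cite{fcnc} from air showers.

\subsection{Arbitrary Orientations}

We now give up the vectors (\ref{vectors}), the phase symmetry and positivity, and assume only (\ref{leff}). The fermion vectors may be complex.

The place of positivity is taken by $K^+\to\pi^+\nu\bar\nu$. The neutrino flavours are summed over, so its rate is a matrix norm and does not depend on the lepton basis, a fact exploited in \cite{bause}. Regard $K$ as a linear map, with $K(T,T')=\tr(T'KT)$, and write $\|T\|^2=\tr\,T^\dagger T$. With the isospin factor $0.90$ \cite{mp} and $Br(K^+\to\pi^0e^+\nu)=0.0507$:
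\begin{equation}
Br(K^+\to\pi^+\nu\bar\nu)=1.67\times10^{-3}\,\|C_{SM}+K(ds^\dagger)\|^2 .
\end{equation}
NA62 finds $(9.6^{+1.9}_{-1.8})\times10^{-11}$ \cite{na62}. We take $1.3\times10^{-10}$ as the upper limit, which bounds the norm by $2.8\times10^{-4}$.

The Standard Model matrix $C_{SM}$ is a multiple of the identity, apart from a $\tau$-mass effect in the charm loop \cite{bbl} whose traceless part has norm about $10^{-5}$. The traceless part of $K(ds^\dagger)$ therefore has norm at most $N=3.0\times10^{-4}$, whatever the interference.

Introduce the orthonormal hermitian generators $\sigma_1,\sigma_2,\sigma_3$ by:
\[
ds^\dagger=(\sigma_1+i\sigma_2)/\sqrt2,\qquad\sigma_3=(ss^\dagger-dd^\dagger)/\sqrt2,
\]
with phases chosen so that $\sigma_1$ is the axial current which annihilates $K_L$. Put $K_{ij}=K(\sigma_i,\sigma_j)$, and denote traceless parts by a subscript 0. Then:
\begin{equation}
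\|(K\sigma_1)_0\|^2+\|(K\sigma_2)_0\|^2\leq2N^2,\qquad
C_K=\tfrac12(K_{11}-K_{22})+iK_{12}.
\label{norm}
\end{equation}
The $2\times2$ block of $K$ on $\sigma_1,\sigma_2$ has eigenvalues $\kappa\pm|C_K|$, where $\kappa=\frac12(K_{11}+K_{22})$. By (\ref{norm}), $|\kappa|\leq N$.

To include $K_L\to e\mu$, let $\Pi$ project onto the real plane spanned by the hermitian and antihermitian parts of $\mu e^\dagger$, the latter divided by $i$. Define the quark--lepton misalignment $\varphi$ by $\cos\varphi=\|\Pi\sigma_1\|$. From the definition of $X$ one has $\|\Pi K\sigma_1\|=2|X|$. Splitting $\sigma_1$ into $\Pi\sigma_1$ and a traceless remainder of norm $\sin\varphi$, we obtain:
\[
|K_{11}|\leq2|X|\cos\varphi+\sqrt2\,N\sin\varphi .
\]
Since $|\kappa|\leq|K_{11}|+|C_K|$, \emph{every generator $T$ in the plane of $\sigma_1,\sigma_2$ satisfies}:
\begin{equation}
\Lambda(T)^{-2}\leq\min\left\{N+|C_K|,\;\;2|X|\cos\varphi+\sqrt2\,N\sin\varphi+2|C_K|\right\}.
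\label{general}
\end{equation}
For every orientation this gives $\Lambda\geq57$ TeV. For the DSM vectors, $\cos\varphi=(s\cdot\mu)(d\cdot e)+(s\cdot e)(d\cdot\mu)=0.99524$, and it gives $\Lambda\geq134$ TeV. Both bounds keep all three generations and hold with box diagrams included.

There remains $\sigma_3$. For this generator alone we make the two-generation approximation of \cite{bgnp}, placing $u$ and $c$ in the plane of $d$ and $s$ at the Cabibbo angle $\theta$, with $\sin\theta=0.2243$. Then $uc^\dagger=(\sigma_1\cos2\theta+\sigma_3\sin2\theta+i\sigma_2)/\sqrt2$, which leads to:
\begin{align*}
K_{33}&=K_{11}-2K_{13}\cot2\theta+2\,\mathrm{Re}(C_D-C_K)/\sin^22\theta,\\
K_{23}&=(\mathrm{Im}\,C_D-\cos2\theta\,\mathrm{Im}\,C_K)/\sin2\theta .
\end{align*}
Writing $m=-K_{13}$, we have therefore:
\begin{equation}
(K_{ij})=\begin{pmatrix}\kappa&0&-m\\0&\kappa&0\\-m&0&\kappa+2m\cot2\theta\end{pmatrix}+E,
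\label{biaxial}
\end{equation}
where $E$ is linear in $C_K$ and $C_D$. By (\ref{inputs}), the absolute row sums of $E$, and hence its eigenvalues, are less than $4\times10^{-5}$ in magnitude.

The first matrix in (\ref{biaxial}) has eigenvalues $\kappa$, $\kappa+m\cot\theta$ and $\kappa-m\tan\theta$, and (\ref{norm}) implies $2\kappa^2+m^2\leq2N^2$. The Cauchy--Schwarz inequality then gives, for every generator in the span of $\sigma_1,\sigma_2,\sigma_3$:
\begin{equation}
\Lambda(T)^{-2}\leq N\sqrt{1+2\cot^2\theta}+4\times10^{-5},\qquad\mbox{so that}\quad\Lambda(T)\geq22\TeV .
\label{absolute}
\end{equation}

The coefficient of $N$ here is $6.23$, and it cannot be lowered below $6.15$. To see this, take $E=0$, $m=\kappa\cot\theta$ and $2\kappa^2+m^2=2N^2$ with $\kappa>0$, and let all other components of $K$ vanish. The eigenvalues are $0$, $\kappa$ and $\kappa/\sin^2\theta=6.15\,N$. If $\mu\mu^\dagger-ee^\dagger$ points along the last eigenvector, $X$ vanishes as well. In this example two bosons of unequal mass cancel in both $K^0$ and $D^0$ mixing, so the bound of \cite{bgnp} does not extend to several bosons.

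\section{Remarks}

The results rest on different assumptions. The sum rules (\ref{mixrule}) and (\ref{sumrule}) use universality and the phase symmetry, and hold to all orders in the dual couplings. The bounds of sections 4.2 and 4.3 use positivity in addition. This covers arbitrary corrections to the masses, mixings and coupling strengths of the bosons, which was the concern raised in \cite{fcnc}. We have not shown that it survives large box diagrams. If it does not, the bound (\ref{general}) still applies. The bound (\ref{absolute}) neglects mixing with the third generation, which is unsafe if much lighter bosons connect that generation to the others.

The numbers in sections 4.2 to 4.4 refer to the real vectors (\ref{vectors}). A new fit would change them, but the conditions $\alpha<p$ and $f_{ab}>0$ persist under small real changes of orientation and are easily rechecked. For larger changes, or with CP-violating phases, section 4.5 applies.

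Like \cite{fcnc}, we have left out dual Higgs exchange through the Yukawa couplings and the electroweak running of the operators. The three-figure values therefore describe the effective Lagrangian (\ref{leff}), and do not represent the accuracy with which it is matched to experiment.

The sum rule also shows which measurement matters. About 70\% of the limit on $F$ comes from $K_L\to e\mu$, last searched for at this sensitivity in 1998. An improved limit on that decay would tighten (\ref{Bbounds}) for every spectrum at once. Conversely, a $K\to\pi e\mu$ signal above the first numerical column of Table 2 could not be attributed to dual gluon exchange with these orientations, however the masses are arranged.

\end{document}
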